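# Leave-$p$-out analysis of the strong universal consistency of kernel and partitioning regression estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work studies the almost sure convergence of the integrated error of local averaging regression estimates when nothing is assumed beyond $\mathbb EY^2<\infty$. The window kernel estimate and the cubic partitioning estimate are consistent in expectation as soon as $h_n\to0$ and $nh_n^d\to\infty$. Whether these conditions also give strong consistency is a long-standing question.

We answer it for both estimates. The Nadaraya–Watson estimate with the window, Epanechnikov or Gaussian kernel is strongly universally consistent under these two conditions alone. The result is uniform in the bandwidth and extends to bandwidths selected by leave-$p$-out cross-validation. The cubic partitioning estimate is not strongly universally consistent in any dimension $d\ge2$, even for $h_n=n^{-\alpha}$. We characterize the bandwidth sequences for which it is, and show that $\mathbb E[Y^2\log^+|Y|]<\infty$ is the sharp moment condition restoring consistency. The main tool is a leave-$p$-out version of Stone's lemma whose deviation term does not depend on $p$.

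## 1 Introduction

The kernel estimate (Nadaraya, 1964; Watson, 1964) predicts the response at a new point by a weighted average of the responses observed at distance of order $h_n$ from it. The partitioning estimate averages instead over the cell of a grid with side $h_n$. Together with the nearest neighbor rule, they are the basic examples of local averaging.

Their distribution-free theory starts with Stone (1977), who proved that the expected integrated squared error of nearest neighbor estimates tends to zero whenever $\mathbb EY^2<\infty$. Devroye and Wagner (1980) and Spiegelman and Sacks (1980) obtained the same conclusion for window estimates under the conditions
$$h_n\to0,\qquad nh_n^d\to\infty. \tag{1.1}$$
Almost sure convergence for all such distributions is called *strong universal consistency*. For nearest neighbors it was established by Devroye et al. (1994).

For kernel and partitioning estimates, (1.1) gives almost sure convergence when $Y$ is bounded (Devroye and Györfi, 1983; Devroye and Krzyżak, 1989). Kohler et al. (2003) allowed random and cross-validated bandwidths, again for bounded data. Unbounded responses have required additional hypotheses. Zhang (1995) assumed a moment of higher order than that of the error. Györfi (1991) set the partitioning estimate to zero on sparsely populated cells, and such a modification is still used by Berrett et al. (2021). Walk (2002) treated the window kernel for special piecewise constant bandwidths, and obtained convergence of Cesàro means for general ones. Walk (2005) treated smooth kernels, with regularly decreasing bandwidths and a denominator kept away from zero. Hansmann et al. (2019) extended earlier results on kernels and partitions by means of the ideas of Etemadi (1981). We refer to Györfi et al. (2002, Chap. 23) for an account of the subject.

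To the best of our knowledge, the two original questions have remained open: "Is the window kernel estimate strongly universally consistent under (1.1)?" and "Is the cubic partitioning estimate?" The obstacle is that one term $Y_i^2$ can be almost of order $n$. Such an observation must never receive much more than its share $1/n$ of the total weight, although the bandwidth may change at every step.

**Contributions.** We prove that the answer is positive for kernels, and negative for partitions when $d\ge2$.

The last step of our strategy comes from the work of Celisse and Mary-Huard (2018) on a different problem, the concentration of the leave-$p$-out (L$p$O) risk estimator of the nearest neighbor classifier. They view this estimator as a U-statistic, bound the influence of each observation by Stone's lemma, and derive moment bounds from the generalized Efron–Stein inequality. We proceed in three steps.

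First, we leave out the $p$ observations with the largest responses. Their total weight is controlled through L$p$O averages, which Stone's cones allow us to bound by counting. The new fact is that this weight exceeds a fixed multiple of $p/n$ only by a sub-exponential term of order $1/n$, whatever $p$ and simultaneously for all bandwidths. Second, integrating over the levels of the response gives a maximal inequality, which reduces the problem to bounded responses. Third, the generalized Efron–Stein inequality and the U-statistic representation handle bounded responses, including the choice of the bandwidth by cross-validation.

Section 2 sets the framework and gives a weighted form of Stone's lemma. Section 3 bounds the weight of $p$ left-out points, and Section 4 derives the maximal and concentration inequalities. Section 5 contains the consistency theorems and the counter-examples. The longer proofs are in the appendices.

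## 2 Local averaging and Stone's lemma

### 2.1 Statistical framework

**Regression.** Let $Z_i=(X_i,Y_i)$, $i\geq 1$, be independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$. Write $\mu$ for the law of $X$ and $m(x)=\mathbb E[Y\mid X=x]$. For $r\ge1$, an estimate $m_n$ is *strongly universally consistent in $L_r$* if
$$\int|m_n-m|^r\,d\mu\to0\quad\text{a.s.}$$
for every distribution with $\mathbb E|Y|^r<\infty$. The classical case is $r=2$.

The letter $N$ always denotes a power of two, and $B_N=\{N,\dots,2N-1\}$. A sequence $(h_n)$ is *moderately varying* if $\max_{B_N}h_n/\min_{B_N}h_n$ is bounded in $N$.

**Local averaging estimates.** For a Borel function $K:\mathbb R^d\times\mathbb R^d\to[0,\infty)$, and with $0/0=0$, set
$$W_{n,i}(z)=\frac{K(z,X_i)}{\sum_{j\le n}K(z,X_j)},\qquad m_{n,K}(z)=\sum_{i\le n}W_{n,i}(z)Y_i .$$
The same estimate built from $(Z_i)_{i\in e}$ is denoted by $m_{e,K}$.

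The *kernel estimate* $m_{n,h}$ corresponds to $K_h(z,x)=\kappa((z-x)/h)$. Fix any norm on $\mathbb R^d$. Our main assumption is the following.

> **(H)** $\kappa(x)=H(\|x\|)$, where $H:[0,\infty)\to[0,1]$ is nonincreasing, and there are $\rho,\tau>0$ with $H(\rho)>0$ and $H(u+\tau)\le H(u)/2$ for all $u\ge0$.

It holds for the window kernel $\mathbf 1_{\{\|x\|\le1\}}$ and for the triangular, Epanechnikov, quartic, exponential and Gaussian kernels. We also consider *boxed* kernels, that is, Borel functions with $\beta\mathbf 1_{\{\|x\|\le\rho\}}\le\kappa(x)\le\mathbf 1_{\{\|x\|\le R\}}$ for some $\beta,\rho,R>0$.

A partition is identified with the function $K(z,x)=\mathbf 1\{z\text{ and }x\text{ lie in the same cell}\}$. The *cubic partitioning estimate* uses the cells $\prod_{l\le d}[j_lh_n,(j_l+1)h_n)$, $j\in\mathbb Z^d$. The cell containing $x$ is denoted by $Q_n(x)$.

**Leave-$p$-out cross-validation.** For $1\le p\le n-1$, the L$p$O criterion is
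$$\widehat R_{p,n}(K)=\binom np^{-1}\sum_{|e|=n-p}\frac1p\sum_{i\notin e}\big(Y_i-m_{e,K}(X_i)\big)^2,$$
where $e\subset\{1,\dots,n\}$. Put $\ell=n-p+1$. The substitution $v=e\cup\{i\}$ gives, as in Celisse and Mary-Huard (2018),
$$\widehat R_{p,n}(K)=\binom n\ell^{-1}\sum_{|v|=\ell}\ \frac1\ell\sum_{i\in v}\big(Y_i-m_{v\setminus\{i\},K}(X_i)\big)^2. \tag{2.1}$$
Thus $\widehat R_{p,n}$ is a U-statistic whose kernel is the leave-one-out criterion on $\ell$ points.

Every supremum below is finite or is a supremum of a jointly Borel function over a Borel set of real parameters. It is therefore universally measurable, and we work on completed probability spaces.

### 2.2 Stone families

A *chain* is a nondecreasing family $(D(t))_{t\in\mathbb R}$ of subsets of $\mathbb R^d$ such that $D(t)=\emptyset$ for $t<0$ and $\{(t,z):z\in D(t)\}$ is Borel. The typical example is a cone truncated at radius $t$.

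**Definition 2.1.** A family $\mathcal K$ is a *$(\gamma,A)$-Stone family* if one can attach to every $x\in\mathbb R^d$ a list of $\gamma$ chains, not depending on $K$, with the following property. For every $K\in\mathcal K$, each chain contains a finite or infinite sequence $D_0\subset D_1\subset\cdots$ such that:

1. the sets of these $\gamma$ sequences together cover $\{z:K(z,x)>0\}$;
2. for each sequence, with $E_0=D_0$ and $E_s=D_s\setminus D_{s-1}$, there are $a_t>0$ with $\sum_ta_t\le A$ and
$$K(z,x)\le a_tK(z,x')\qquad\text{whenever } t\le s,\ z\in E_s,\ x'\in E_t. \tag{2.2}$$

In words, a point $x'$ that comes no later than $z$ in a chain competes with $x$ for the weight at $z$.

**Lemma 2.1.** *The following are Stone families.*

* *(a) $\{K_h:h>0\}$, if $\kappa$ satisfies* (H).
* *(b) $\{K_h:h_0\le h\le Lh_0\}$, if $\kappa$ is boxed. The constants do not depend on $h_0$.*
* *(c) A finite family of Borel partitions in which no point belongs to more than $w$ cells that are pairwise incomparable for inclusion. Here $(\gamma,A)=(w,1)$.*
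* *(d) A finite family of partitions of $\mathbb R$ into intervals. Here $(\gamma,A)=(2,1)$.*

The next lemma replaces the fact that a point is the nearest neighbor of a bounded number of others.

**Lemma 2.2.** *Let $K$ belong to a $(\gamma,A)$-Stone family, let $x,x_1,\dots,x_n\in\mathbb R^d$, and let $\#(D)$ be the number of indices $j$ with $x_j\in D$. Then*
$$\sum_{j\le n}\frac{K(x_j,x)}{K(x_j,x)+\sum_{l\ne j}K(x_j,x_l)}\le\gamma(1+3A). \tag{2.3}$$
*Moreover, if a measure $\nu$ satisfies $\nu(D)\le1+\#(D)$ for every member $D$ of the chains attached to $x$, then*
$$\int\frac{K(z,x)}{K(z,x)+\sum_{j\le n}K(z,x_j)}\,\nu(dz)\le\gamma(1+A). \tag{2.4}$$

Both lemmas are proved in Appendix A.

## 3 New bounds on the weight of $p$ left-out points

We now bound the total weight that $p$ arbitrary points can take from an independent sample.

**Theorem 3.1.** *Let $\mathcal K$ be a $(\gamma,A)$-Stone family and $n,p\ge1$. Let $x_1,\dots,x_p$ be deterministic points, let $X_1,\dots,X_n$ be i.i.d. with law $\mu$, and set*
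$$\Lambda=\sup_{K\in\mathcal K}\int\frac{\sum_{i\le p}K(z,x_i)}{\sum_{i\le p}K(z,x_i)+\sum_{j\le n}K(z,X_j)}\,\mu(dz).$$
*With $c_0=64\gamma(3+A)$, for every $u\ge0$ and every integer $q\ge1$,*
$$\mathbb P(n\Lambda>c_0p+64u)\le2^{-u},\qquad \big\|(n\Lambda-c_0p)_+\big\|_q\le93q. \tag{3.1}$$

*Proof.* There are $J=\gamma p$ chains attached to $x_1,\dots,x_p$. Let $\mathcal U$ be the class of unions formed with one member of each chain. It is closed under finite unions, and contains $\emptyset$ and every member of every chain. Let $\#(U)$ count the indices $j\le n$ with $X_j\in U$.

*Step 1: removing one underpopulated set.* Put $\sigma(U)=n\mu(U)-64\,\#(U)$. Choose $U^*\in\mathcal U$ with
$$\sigma(U^*)\ge\max\big(0,\ \sup\nolimits_{\mathcal U}\sigma-64\big).$$
Every member $D$ of a chain satisfies $\sigma(D\setminus U^*)=\sigma(U^*\cup D)-\sigma(U^*)\le64$. Hence the measure $\nu=\frac n{64}\mu(\cdot\setminus U^*)$ satisfies $\nu(D)\le1+\#(D)$.

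On $U^*$ we bound the integrand defining $\Lambda$ by 1. Outside $U^*$ we bound it by the sum over $i\le p$ of the integrands in (2.4) with $x=x_i$. Since $U^*$ does not depend on $K$,
$$n\Lambda\le n\mu(U^*)+64\gamma(1+A)p. \tag{3.2}$$

*Step 2: moments through a leave-$k$-out average.* For an integer $k\ge J$, let
$$\Psi_k=\sup\{\mu(U):U\in\mathcal U,\ \#(U)\le k\}.$$
Draw $k$ further points $X_{n+1},\dots,X_{n+k}$. For a $k$-subset $\bar e$ of $\{1,\dots,n+k\}$, let $\chi(\bar e)$ indicate that some $U\in\mathcal U$ contains all the $X_i$ with $i\in\bar e$ and at most $k$ of the others. Conditioning on $X_1,\dots,X_n$ and then using exchangeability, we get
$$\mathbb E\Psi_k^k\le\mathbb E\chi(\{n+1,\dots,n+k\})=\mathbb E\Big[\binom{n+k}k^{-1}\sum_{\bar e}\chi(\bar e)\Big].$$

If $\chi(\bar e)=1$, then $\bar e$ lies in a trace $T=\{i\le n+k:X_i\in U\}$ of size at most $2k$. Write $T=T_1\cup\dots\cup T_J$, where $T_j$ is the trace of a member of the $j$-th chain. Once $T_1\cup\dots\cup T_{j-1}$ is known, the possible sets $T_j\setminus(T_1\cup\dots\cup T_{j-1})$ are nested, so each is determined by its cardinality. These $J$ cardinalities add up to at most $2k$.

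There are therefore at most $\binom{2k+J}J\le8^k$ such traces, and each has at most $4^k$ subsets. Since $\binom{n+k}k\ge(n/k)^k$, we obtain $\mathbb E\Psi_k^k\le(32k/n)^k$. By Markov's inequality,
$$\mathbb P(n\Psi_k\ge64k)\le2^{-k}\qquad(k\ge J).$$

*Step 3: conclusion.* Let $k_0=J+\lceil u\rceil\le2\gamma p+u$. Suppose that $n\mu(U^*)\ge64k_0$. Since $\sigma(U^*)\ge0$, the integer $k=\max(k_0,\#(U^*))$ satisfies $n\Psi_k\ge64k$. This has probability at most $\sum_{k\ge k_0}2^{-k}\le2^{-u}$. Together with (3.2), this proves the tail bound. Integrating it gives $\mathbb E(n\Lambda-c_0p)_+^q\le q!\,(64/\log2)^q\le(93q)^q$. ∎

The order $p/n$ cannot be improved for $p\le n$, as one sees when all points coincide. Adding up $p$ bounds for single points would give a deviation term of order $pq$ instead of $q$ in (3.1). That would not suffice for the next section.

## 4 Maximal and concentration inequalities

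Stone (1977) requires the expected weighted average of a nonnegative variable to be at most a constant times its mean. Theorem 3.1 yields a maximal version of this condition.

**Theorem 4.1.** *For every $N$, let $\mathcal K_N$ be a $(\gamma,A)$-Stone family. Let $(X_i,V_i)$ be independent copies of $(X,V)$ with $V\ge0$ and $\mathbb EV<\infty$, and set*
$$S_N(V)=\max_{n\in B_N}\ \sup_{K\in\mathcal K_N}\int\sum_{i\le n}W_{n,i}(z)V_i\,\mu(dz).$$
*There is $c_1=c_1(\gamma,A)$ such that, for every $\lambda>0$,*
$$\sup_N\mathbb ES_N(V)\le c_1\mathbb EV,\qquad \mathbb P\Big(\sup_NS_N(V)>\lambda\Big)\le\frac{c_1\mathbb EV}\lambda. \tag{4.1}$$

The proof is in Appendix B.1. The truncation argument of Györfi (1991) now applies without any modification of the estimate.

**Corollary 4.1.** *In the setting of Theorem 4.1, let $\mathcal L_n\subset\mathcal K_N$ for $n\in B_N$. Assume that $\sup_{K\in\mathcal L_n}\int|m_{n,K}-m|\,d\mu\to0$ a.s. for every bounded response. Then, whenever $r\ge1$ and $\mathbb E|Y|^r<\infty$,*
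$$\sup_{K\in\mathcal L_n}\int|m_{n,K}-m|^rd\mu\to0\quad\text{a.s. and in expectation.}$$

*Proof.* The quantity $F_n(Y)=\sup_{K\in\mathcal L_n}\|m_{n,K}-m\|_{L_r(\mu)}$ is subadditive in the response. Put $V=|Y|^r\mathbf 1_{\{|Y|>M\}}$. The weights add up to at most one, so Jensen's inequality gives, for $n\in B_N$,
$$F_n(Y)\le F_n\big(Y\mathbf 1_{\{|Y|\le M\}}\big)+S_N(V)^{1/r}+(\mathbb EV)^{1/r}.$$
The first term is at most $2M$ and tends to zero a.s. It remains to apply (4.1) and let $M\to\infty$. ∎

For bounded responses, the bounds on the influence of one observation feed directly into the generalized Efron–Stein inequality.

**Proposition 4.1.** *Let $\mathcal K$ be a $(\gamma,A)$-Stone family, $|Y|\le M$, $r\in\{1,2\}$, and $G=\sup_{K\in\mathcal K}\int|m_{n,K}-m|^rd\mu$. There is $c_2=c_2(\gamma,A)$ such that, for all integers $n,q\ge2$,*
$$\|G-\mathbb EG\|_q\le c_2M^r\frac{q^{3/2}}{\sqrt n}. \tag{4.2}$$
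*Furthermore, for every $K\in\mathcal K$ and every $1\le p\le n-1$,*
$$\big\|\widehat R_{p,n}(K)-\mathbb E\widehat R_{p,n}(K)\big\|_q\le c_2M^2\sqrt{\frac qn}. \tag{4.3}$$

The proof is in Appendix B.2.

## 5 Strong universal consistency

### 5.1 Kernel estimates

Our main result answers the first question of the introduction.

**Theorem 5.1.** *Assume* (H). *Let $0<\underline h_n\le\overline h_n$ satisfy $\overline h_n\to0$ and $n\underline h_n^d\to\infty$. For every $r\ge1$ and every distribution with $\mathbb E|Y|^r<\infty$,*
$$\sup_{\underline h_n\le h\le\overline h_n}\int|m_{n,h}-m|^r\,d\mu\to0\quad\text{a.s. and in expectation.}$$
*In particular, $m_{n,h_n}$ is strongly universally consistent in $L_r$ under (1.1). The same holds for any random bandwidths that satisfy (1.1) almost surely.*

*Proof.* By Lemma 2.1(a) and Corollary 4.1, we may assume that $Y$ is bounded and $r=1$. Call the supremum $G_n$. Inequality (4.2) with $q=4$ gives $\mathbb P(|G_n-\mathbb EG_n|>\varepsilon)=O(n^{-2})$, so $G_n-\mathbb EG_n\to0$ a.s. We check in Appendix C.1 that $\mathbb EG_n\to0$.

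For random bandwidths, Egorov's theorem makes both limits in (1.1) uniform on an event of probability arbitrarily close to one. On that event the bandwidths eventually lie between deterministic sequences $\underline h_n$ and $\overline h_n$ as in the statement. ∎

No monotonicity or regularity of $(h_n)$ is needed, and the denominator of the estimate is left unchanged.

### 5.2 Cross-validated bandwidths

A bandwidth chosen by cross-validation need not satisfy (1.1). It nevertheless gives a consistent estimate.

**Theorem 5.2.** *Assume* (H). *Let $\mathcal G_n\subset(0,\infty)$ be deterministic finite sets of cardinality $O(n^a)$ for some $a>0$, containing some $h_n^*$ that satisfies (1.1). Let $1\le p_n\le n-1$ with $\limsup p_n/n<1$, and let $\hat h_n$ minimize $\widehat R_{p_n,n}(K_h)$ over $h\in\mathcal G_n$. Then $m_{n,\hat h_n}$ is strongly universally consistent in $L_2$.*

The proof is in Appendix C.2. The case $p_n=1$ is leave-one-out, for which the result of Kohler et al. (2003) assumes bounded data. The other elements of $\mathcal G_n$ may be arbitrarily large or small.

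### 5.3 Partitioning estimates and counter-examples

When $h$ varies, a truncated cone only grows or shrinks, whereas the cell of a grid containing $x$ also slides. To measure this effect, let $w\in\mathbb N\cup\{\infty\}$ be the supremum, over $N$ and $x$, of the largest number of pairwise incomparable cubes among $\{Q_n(x):n\in B_N\}$.

**Theorem 5.3.** *Let $m_n$ be the cubic partitioning estimate, assume (1.1), and let $r\ge1$.*

* *(i) If $d=1$ or $w<\infty$, then $m_n$ is strongly universally consistent in $L_r$.*
* *(ii) If $d\ge2$ and $w=\infty$, there is a distribution with $Y=m(X)$ and $\mathbb E|Y|^r<\infty$ such that*
$$\limsup_n\int|m_n-m|^rd\mu=\infty\quad\text{a.s.}$$
* *(iii) In all cases, $\int|m_n-m|^rd\mu\to0$ a.s. if $\mathbb E[|Y|^r\log^+|Y|]<\infty$.*

For the usual bandwidths the criterion is explicit, and the moment condition in (iii) is sharp.

**Corollary 5.1.** *Let $d\ge2$ and $r\geq 1$.*

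* *(a) If $(h_n)$ is moderately varying and satisfies (1.1), then $m_n$ is strongly universally consistent in $L_r$ if and only if the number of distinct values of $h_n$ on $B_N$ is bounded in $N$.*
* *(b) Let $h_n=n^{-\alpha}$ or $h_n=1/\lceil n^\alpha\rceil$ with $0<\alpha<1/d$, and let $\varphi\ge1$ satisfy $\varphi(y)=o(\log y)$ as $y\to\infty$. Then the conclusion of Theorem 5.3(ii) holds for a distribution with $X\in[0,1]^d$ and $\mathbb E[|Y|^r\varphi(|Y|)]<\infty$.*

The same construction shows that the monotonicity of $H$ cannot simply be dropped from Theorem 5.1.

**Proposition 5.1.** *Let $r\ge1$. The kernel estimate with a boxed kernel is strongly universally consistent in $L_r$ if $(h_n)$ is moderately varying and satisfies (1.1). There are a boxed kernel and a nonincreasing sequence satisfying (1.1) for which it is not.*

These three results are proved in Appendices C.3 and C.4.

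## 6 Discussion

Kernel and partitioning estimates behave alike in expectation, and also almost surely when the response is bounded. Theorems 5.1 and 5.3 show that they differ under the minimal moment condition. The reason is geometric. The region influenced by one observation is covered by boundedly many chains for a radially decreasing kernel, but not for a sliding grid in dimension two or more. Nested grids, obtained for instance by rounding $h_n$ to a power of two, have $w=1$ and avoid the difficulty.

Some cases are not covered. Assumption (H) excludes kernels with polynomial tails, for which our coefficients $a_t$ are not summable. Theorem 5.2 is limited to grids of polynomial size and to ratios $p_n/n$ bounded away from one. Finally, our constants grow exponentially with $d$, so the inequalities of Sections 3 and 4 are not meant for numerical use.

## Appendix A. Proofs of the geometric lemmas

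### A.1 Proof of Lemma 2.1

(a) Cover the unit sphere by $\gamma$ closed subsets of diameter at most $1/4$, and consider the cones they generate, apex included. For each such cone $C$, attach to $x$ the chain
$$D(t)=\{z\in x+C:\|z-x\|\le t\}.$$
Given $h$, take $D_s=D(\rho h(3/2)^s)$ for $s\ge0$. Over all cones, these sets cover $\mathbb R^d$.

Let $z\in E_s$ and $x'\in E_t$ with $t\le s$, and put $u=\|z-x\|$ and $v=\|x'-x\|$. The triangle inequality gives
$$\|z-x'\|\le|u-v|+\tfrac14\min(u,v).$$

If $s=0$, then $\|z-x'\|\le\rho h$, so $K_h(z,x')\ge H(\rho)\ge H(\rho)K_h(z,x)$.

If $s\ge1$, then $v\le3u/2$. Distinguishing the cases $v\le u$ and $v>u$, we get $\|z-x'\|\le u-v/6$. By (H),
$$K_h(z,x)\le2^{-\lfloor v/(6\tau h)\rfloor}K_h(z,x').$$
Thus (2.2) holds with $a_0=1/H(\rho)$ and $a_t=2^{-\lfloor\rho(3/2)^{t-1}/(6\tau)\rfloor}$ for $t\ge1$. This sequence is summable and does not depend on $h$.

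(b) Cover the ball of center $x$ and radius $RLh_0$ by $\gamma$ Borel sets of diameter at most $\rho h_0$. By scaling, $\gamma$ does not depend on $h_0$. Each set, together with $\emptyset$, forms a chain. Take this set as $D_0$, with $a_0=1/\beta$.

(c) By Dilworth's theorem, the cells containing $x$ can be split into $w$ chains. For a given partition, take as $D_0$ its cell containing $x$ in the corresponding chain, and take $D_0=\emptyset$ in the other chains. Then $a_0=1$ works.

(d) Use the chains $[x-t,x]$ and $[x,x+t]$. For a given cell containing $x$, its parts on each side of $x$ may be open at their outer end or unbounded. Insert these finitely many sets in the corresponding chain, which stays totally ordered, and reparametrize. Take the two parts as the sets $D_0$, with $a_0=1$. ∎

### A.2 Proof of Lemma 2.2

By the covering property, it suffices to bound the contribution of one sequence $(D_s)$ by $1+3A$ and $1+A$ respectively. Put $n_s=\#(E_s)$.

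*Proof of (2.3).* If $n_s\ge2$, then by (2.2) the points of $E_s$ contribute at most $n_sa_s/(n_s-1)\le2a_s$. If $n_s=1$, the contribution is at most $a_t$, where $t<s$ is the last earlier index with $n_t\ge1$. It is at most 1 if there is no such index. Each $t$ is used at most once in this way, so the total is at most $1+3A$.

*Proof of (2.4).* By (2.2), the integrand is bounded on $E_s$ by
$$g_s=\Big(1+\sum_{t\le s}n_t/a_t\Big)^{-1}.$$
The sequence $(g_s)$ is nonincreasing and $g_sn_s\le a_s$. For every $S$, summation by parts gives
$$\sum_{s\le S}g_s\nu(E_s)=\sum_{s<S}(g_s-g_{s+1})\nu(D_s)+g_S\nu(D_S)\le g_0+\sum_{s\le S}g_sn_s\le1+A,$$
where we used $\nu(D_s)\le1+\sum_{t\le s}n_t$. ∎

## Appendix B. Proofs of the maximal and concentration inequalities

### B.1 Proof of Theorem 4.1

**Leaving out the large values.** Fix $N$. For $t\ge0$, let $I_t=\{i\le2N:V_i>t\}$ and $p_t=|I_t|$, and set
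$$\Lambda_t=\sup_{K\in\mathcal K_N}\int\frac{\sum_{i\in I_t}K(z,X_i)}{\sum_{i\in I_t}K(z,X_i)+\sum_{j\le N,\,j\notin I_t}K(z,X_j)}\,\mu(dz).$$
The ratio $a/(a+b)$ is nondecreasing in $a$ and nonincreasing in $b$. So for every $n\in B_N$, this integrand dominates $\sum_{i\le n,\,i\in I_t}W_{n,i}(z)$. Writing $V_i=\int_0^\infty\mathbf 1_{\{V_i>t\}}dt$, we get $S_N(V)\le\int_0^\infty\Lambda_t\,dt$.

Define
$$\xi_t=\Big(\tfrac N2\big(\Lambda_t-\mathbb P(V>t)\big)-c_0p_t\Big)_+ .$$
This vanishes if $p_t=0$, because then $\Lambda_t=0$. It also vanishes if $p_t>N/2$, because $\Lambda_t\le1$.

In the remaining case, condition on $I_t$ and $(X_i)_{i\in I_t}$. The points $X_j$ with $j\le N$ and $j\notin I_t$ number at least $N/2$, and they are i.i.d. with law $\mu_t=\mathbb P(X\in\cdot\mid V\le t)$. Moreover, for $0\le f\le1$,
$$\int f\,d\mu\le\int f\,d\mu_t+\mathbb P(V>t).$$
Theorem 3.1 applied to $\mu_t$ therefore gives, for every integer $q\geq 1$,
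$$\mathbb E\xi_t^q\le(93q)^q\,\mathbb P(p_t\ge1)\le(93q)^q\min\{1,2N\mathbb P(V>t)\}. \tag{B.1}$$

Let $\bar V_{2N}$ and $V_N^*$ be the mean and the maximum of $V_1,\dots,V_{2N}$. Since $\int_0^\infty p_t\,dt=2N\bar V_{2N}$, we have
$$S_N(V)\le\mathbb EV+4c_0\bar V_{2N}+\frac2N\int_0^{V_N^*}\xi_t\,dt. \tag{B.2}$$
With $q=1$ in (B.1), this yields $\mathbb ES_N(V)\le(373+4c_0)\mathbb EV$.

**Summing over the blocks.** As in Etemadi (1981), we use second moments along a geometric sequence. Let $T_N=\frac2N\int_0^{\lambda N}\xi_t\,dt$. By the Cauchy–Schwarz inequality and (B.1) with $q=2$,
$$\mathbb ET_N^2\le\frac4{N^2}\int_0^{\lambda N}\frac{dt}{\sqrt t}\int_0^{\lambda N}\sqrt t\;\mathbb E\xi_t^2\,dt\le C\lambda\int_0^{\lambda N}\sqrt{\frac t{\lambda N}}\;\mathbb P(V>t)\,dt,$$
with $C=16\cdot186^2$. For fixed $t$, the sum of $\sqrt{t/(\lambda N)}$ over the powers of two $N\ge t/\lambda$ is at most 4. Hence
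$$\sum_N\mathbb P(T_N>\lambda)\le4C\,\mathbb EV/\lambda.$$
We also have
$$\sum_N\mathbb P(V_N^*>\lambda N)\le\sum_N2N\,\mathbb P(V>\lambda N)\le4\,\mathbb EV/\lambda.$$
Finally, Doob's inequality for the reverse martingale of sample means gives $\mathbb P(\sup_N\bar V_{2N}>\lambda)\le\mathbb EV/\lambda$.

For $\lambda\ge\mathbb EV$, these bounds and (B.2) imply
$$\mathbb P\Big(\sup_NS_N(V)>(2+4c_0)\lambda\Big)\le(4C+5)\frac{\mathbb EV}\lambda .$$
For $\lambda<\mathbb EV$ the same inequality is trivial. ∎

### B.2 Proof of Proposition 4.1

Let $m^{(i)}_{n,K}$ be the estimate computed without $Z_i$. Then $m_{n,K}=W_{n,i}Y_i+(1-W_{n,i})m^{(i)}_{n,K}$, including when a denominator vanishes. So replacing $Z_i$ by an independent copy changes the estimate at $z$ by at most
$$2M\big(W_{n,i}(z)+W'_{n,i}(z)\big), \tag{B.3}$$
where the prime refers to the modified sample.

*Proof of (4.2).* Put $\Lambda_i=\sup_K\int W_{n,i}\,d\mu$. Theorem 3.1 with $p=1$, applied conditionally on $X_i$, gives $\|\Lambda_i\|_q\le(c_0+93q)/(n-1)$. By (B.3), $|G-G_i'|\le8M^r(\Lambda_i+\Lambda_i')$. Theorem D.1 now gives (4.2).

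*Proof of (4.3).* Consider the leave-one-out criterion on $\ell$ points and replace one observation. Its own squared residual changes by at most $4M^2$. By (B.3) and (2.3), the other squared residuals change in total by at most $16M^2\gamma(1+3A)$. The criterion thus changes by at most $CM^2/\ell$, with $C=C(\gamma,A)$.

Let $b=\lfloor n/\ell\rfloor$. By (2.1) and the representation of U-statistics of Hoeffding (1963), $\widehat R_{p,n}(K)$ is the average, over all permutations of the sample, of the mean of $b$ leave-one-out criteria computed on disjoint blocks of size $\ell$. Replacing one observation changes such a mean by at most $CM^2/(b\ell)\le2CM^2/n$. We apply Theorem D.1 to each mean and conclude by Minkowski's inequality. ∎

## Appendix C. Proofs of the consistency results

### C.1 End of the proof of Theorem 5.1

We show that $\mathbb EG_n\to0$ when $|Y|\le M$. This is the argument of Stone (1977), made uniform in $h$.

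Fix $\varepsilon>0$. Choose a uniformly continuous $g$ with $|g|\le M$ and $\int|m-g|\,d\mu\le\varepsilon$. Choose $\delta>0$ such that $|g(x)-g(z)|\le\varepsilon$ when $\|x-z\|\le\delta$. Let $k_n(z)$ count the indices $i\le n$ with $\|X_i-z\|\le\rho\underline h_n$.

If $k_n(z)\ge1$ and $h\ge\underline h_n$, the weights at $z$ add up to one, and each is at most $1/(H(\rho)k_n(z))$. In that case
$$\begin{aligned}|m_{n,h}(z)-m(z)|\le{}&\Big|\sum_iW_{n,i}(z)(Y_i-m(X_i))\Big|+\sum_iW_{n,i}(z)|m-g|(X_i)\\&+2M\sum_iW_{n,i}(z)\mathbf 1_{\{\|X_i-z\|>\delta\}}+\varepsilon+|g-m|(z).\end{aligned} \tag{C.1}$$

**The count $k_n(X)$ tends to infinity in probability.** Any fixed ball $B$ is covered by $O(\underline h_n^{-d})$ cubes of diameter at most $\rho\underline h_n$. By exchangeability of $X,X_1,\dots,X_n$, the probability that a given cube contains $X$ and fewer than $k$ sample points is at most $k/(n+1)$. Hence
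$$\mathbb P(k_n(X)<k)\le\mu(B^c)+O\big(k/(n\underline h_n^d)\big).$$
In particular, the points with $k_n(z)=0$ contribute $o(1)$ to $\mathbb EG_n$.

**First term of (C.1).** Order the sample by distance to $z$, breaking ties by index. Let $s_k$ be the sum of the first $k$ residuals $Y_i-m(X_i)$, and put $\Xi(z)=\max_{k\le n}(|s_k|-\varepsilon k)_+$. For every $h$ the ordered weights $W_{(k)}$ are nonincreasing. With $W_{(n+1)}=0$, summation by parts bounds the first term by
$$\sum_k(W_{(k)}-W_{(k+1)})|s_k|\le\varepsilon+\frac{\Xi(z)}{H(\rho)k_n(z)} .$$
By Hoeffding's inequality,
$$\mathbb E[\Xi(z)\mid X_1,\dots,X_n]\le\sum_{k\geq 1}4Mk\,e^{-k\varepsilon^2/(2M^2)}<\infty.$$
This term therefore contributes at most $\varepsilon+o(1)$.

**Second term.** It contributes at most $c_1\varepsilon$, by Theorem 4.1 with $V=|m-g|(X)$.

**Third term.** Let $\eta_n=2^{-\lfloor\delta/(2\tau\overline h_n)\rfloor}$, which tends to zero. If $\|X_i-z\|>\delta$ and $\|X_j-z\|\le\delta/2$, then (H) gives $K_h(z,X_i)\le\eta_nK_h(z,X_j)$ for all $h\le\overline h_n$. The sum in the third term is thus at most
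$$\min\{1,\ \eta_n/\mu_n(B(z,\delta/2))\},$$
where $\mu_n$ is the empirical measure. This tends to zero a.s. for every $z$ in the support of $\mu$. By dominated convergence, the contribution is $o(1)$.

Altogether, $\limsup_n\mathbb EG_n\le(c_1+3)\varepsilon$. ∎

### C.2 Proof of Theorem 5.2

Write $p=p_n$ and $\widehat R(h)=\widehat R_{p,n}(K_h)$. Let $J_n(h)=\int|m_{n,h}-m|^2d\mu$ and $\Delta_n(h)=\mathbb EJ_n(h)$.

**Uniform laws of large numbers.** We claim that, almost surely,
$$\max_{h\in\mathcal G_n}|\widehat R(h)-\mathbb E\widehat R(h)|\to0,\qquad\max_{h\in\mathcal G_n}|J_n(h)-\Delta_n(h)|\to0. \tag{C.2}$$
For bounded $Y$, apply Proposition 4.1 to each $K_h$ with a fixed $q>2a+2$. A union bound and the Borel–Cantelli lemma give (C.2).

In general, the square roots of $\widehat R(h)$, $\mathbb E\widehat R(h)$, $J_n(h)$ and $\Delta_n(h)$ are seminorms in the response. Put $V=Y^2\mathbf 1_{\{|Y|>M\}}$. For the response $Y\mathbf 1_{\{|Y|>M\}}$, Jensen's inequality, (2.1) and (2.3) give, for all $h>0$ and $n\in B_N$,
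$$\widehat R(h)\le2\big(1+\gamma(1+3A)\big)\frac1n\sum_{i\le n}V_i,\qquad J_n(h)\le2S_N(V)+2\mathbb EV .$$
The right-hand sides have expectation $O(\mathbb EV)$. By Doob's inequality and Theorem 4.1, their suprema over $n$ tend to zero in probability as $M\to\infty$.

Hence (C.2) holds with each quantity replaced by its square root. Taking $M=0$ above shows that $\mathbb E\widehat R(h)$ and $\Delta_n(h)$ are uniformly bounded, so (C.2) itself follows.

**The selected bandwidth is good for $n-p$ observations.** Choose $\delta\in(0,1)$ with $n-p\ge\delta n$ for large $n$. Apply Theorem 5.1 with $\underline h_k$ and $\overline h_k$ equal to the minimum and maximum of $h_n^*$ over $k\le n\le k/\delta$. This gives $\Delta_{n-p}(h_n^*)\to0$. Since
$$\mathbb E\widehat R(h)=\mathbb E(Y-m(X))^2+\Delta_{n-p}(h),$$
the first part of (C.2) yields $\Delta_{n-p}(\hat h_n)\to0$ a.s.

**From $n-p$ to $n$ observations.** If $\sum_{i\le n}K_h(z,X_i)>0$, then $m_{n,h}(z)=\sum_{|e|=n-p}\pi_e\,m_{e,K_h}(z)$, where
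$$\pi_e=\binom{n-1}p^{-1}\frac{\sum_{i\in e}K_h(z,X_i)}{\sum_{i\le n}K_h(z,X_i)}\le\frac n{n-p}\binom np^{-1},\qquad\sum_e\pi_e=1.$$
Otherwise all these estimates vanish at $z$. In both cases Jensen's inequality gives
$$|m_{n,h}(z)-m(z)|^2\le\frac n{n-p}\binom np^{-1}\sum_e|m_{e,K_h}(z)-m(z)|^2 .$$
So $\Delta_n(h)\le\Delta_{n-p}(h)/\delta$ for every $h$. The second part of (C.2) now gives $J_n(\hat h_n)\to0$ a.s. ∎

### C.3 Positive results of Section 5.3

For Theorem 5.3(i) and the first claim of Proposition 5.1, let $\mathcal K_N$ consist of the functions $K$ used at the times $n\in B_N$. By Lemma 2.1(b)–(d), these are Stone families with constants independent of $N$. Both claims follow from Corollary 4.1 and Theorem D.2.

For Theorem 5.3(iii), let $V=|Y|^r\mathbf 1_{\{|Y|>M\}}$ and $\varepsilon>0$. Since $\mathbb E[V\log^+V]<\infty$,
$$\sum_{N\ge4}N\,\mathbb P(V>\varepsilon N/\log N)<\infty.$$
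So almost surely $V_N^*\le\varepsilon N/\log N$ for large $N$.

For each $n\in B_N$, apply (B.2) to the $(1,1)$-Stone family made of the $n$-th partition alone. For $N\ge4$, take $q=\lceil2\log N\rceil\le3\log N$. Minkowski's inequality and (B.1) give
$$\Big\|\frac2N\int_0^{\varepsilon N/\log N}\xi_t\,dt\Big\|_q\le558\,\varepsilon .$$
This variable thus exceeds $558e\varepsilon$ with probability at most $N^{-2}$. A union bound over $n\in B_N$ leaves $1/N$, which is summable over the powers of two. Letting $\varepsilon\to0$, we get
$$\limsup_n\int\sum_{i\le n}W_{n,i}V_i\,d\mu\le(1+4c_0)\mathbb EV\quad\text{a.s.}$$
We conclude by Theorem D.2 and the truncation used in the proof of Corollary 4.1. ∎

### C.4 Counter-examples

**Cubes with private points.** Call a finite family of cubes a *rosette* if their intersection has nonempty interior and each cube contains a nonempty open set that meets no other cube of the family. A point lying in one cube only is *private* to that cube.

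Suppose $d\ge2$ and $w=\infty$. Take a large family of pairwise incomparable cubes $Q_n(x)$ with $n\in B_N$. Their sides are distinct, and we order them by increasing side. By Ramsey's theorem, there is a subfamily, still arbitrarily large, along which each of the $2d$ faces moves strictly outwards, moves strictly inwards, or stays fixed.

Some face moves inwards, since the cubes are not nested. In every coordinate direction some face moves outwards, since the sides increase. As $d\ge2$, we can choose an inward face and an outward face in different directions. The points of a cube that are close enough to both faces belong to no later cube and to no earlier cube. The intersection of all the cubes is a nonempty half-open box. The subfamily is therefore a rosette.

We thus have a sequence of rosettes, each coming from a single block $B_N$, with sizes tending to infinity. Then $N\to\infty$ and the diameters tend to zero. Along a subsequence, the rosettes converge to some $x_\infty\in\mathbb R^d\cup\{\infty\}$. Any subfamily of a rosette is again a rosette.

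**Proof of Theorem 5.3(ii).** We build a discrete distribution in stages, with all atoms different from $x_\infty$. Start with one atom $x_0$ and put $N_0=1$. At stage $k\ge1$, choose a rosette of $M_k$ cubes from a block $B_{N_k}$ such that:

1. $\lambda_k:=\frac15\log M_k\ge k^22^k$;
2. $(k+M_k\lambda_k)/N_k\le2^{-k}/N_{k-1}$;
3. the cubes contain no atom of an earlier stage.

This is possible by fixing $M_k$ first and then going far enough along the sequence of rosettes.

In the intersection of the cubes, place an atom $x_k$ with mass $k/N_k$ and response
$$y_k=(kN_k/\lambda_k)^{1/r}.$$
In each cube, place one private atom with mass $\lambda_k/N_k$ and response 0. By condition 2, the total mass over all stages is less than one. Give the remainder to $x_0$, with response 0. All atoms are distinct, so $Y=m(X)$, and
$$\mathbb E|Y|^r=\sum_kk^2/\lambda_k\le1.$$

Consider the following three events.

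* *The atom $x_k$ occurs among $X_1,\dots,X_{N_k}$.* This fails with probability at most $e^{-k}$.
* *No atom of a later stage occurs among $X_1,\dots,X_{2N_k}$.* By condition 2, this fails with probability at most $2^{1-k}$.
* *Some private atom of stage $k$ does not occur among $X_1,\dots,X_{2N_k}$.* The number of such atoms has mean
$$M_k(1-\lambda_k/N_k)^{2N_k}\ge M_ke^{-4\lambda_k}=e^{\lambda_k}.$$
The corresponding indicators are negatively correlated, because $1-2s\le(1-s)^2$. So the variance is at most the mean, and by Chebyshev's inequality the event fails with probability at most $e^{-\lambda_k}$.

By the Borel–Cantelli lemma, almost surely all three events hold for all large $k$. Let $z$ be an unobserved private atom of stage $k$, and let $n\in B_{N_k}$ be a time at which its cube is a cell of the partition. This cell contains copies of $x_k$ and no other observation. Hence $m_n(z)=y_k$ while $m(z)=0$, and
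$$\int|m_n-m|^rd\mu\ge y_k^r\,\frac{\lambda_k}{N_k}=k .$$
∎

**Proof of Corollary 5.1.** Consider distinct sides $h$ whose ratios are all less than 2. The cells $[h,2h)^d$ have a common point and are pairwise incomparable. They form a rosette, with private points whose first two coordinates are close to $h$ and $2h$.

(a) If the number of values on each block is bounded, then $w<\infty$. Otherwise, by moderate variation and the pigeonhole principle, some blocks contain arbitrarily many values with ratios less than 2. Then $w=\infty$, and Theorem 5.3 applies.

(b) For large $N$, the block $B_N$ contains at least $\lceil N^{\alpha/2}\rceil$ distinct values, with ratios less than 2. Run the construction with these rosettes, with $x_\infty=0$, $x_0\in(0,1]^d$ and $M_k=\lceil N_k^{\alpha/2}\rceil$.

For fixed $k$ and large $N_k$, conditions 1–3 hold and the cubes lie in $[0,1]^d$. Moreover $y_k\to\infty$ and $\log y_k=O(\lambda_k)$ as $N_k\to\infty$. We may therefore also require $k^2\varphi(y_k)/\lambda_k\le2^{-k}$, which gives $\mathbb E[|Y|^r\varphi(|Y|)]\le1$. ∎

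**Proof of the second claim of Proposition 5.1.** Take
$$\kappa(x)=\mathbf 1_{\{\|x\|\le1/4\}}+\mathbf 1_{\{\|x\|=1\}}.$$
Let $h_n\le1$ run through the powers of $1/4$. Keep it constant over long stretches, and divide it by 4 at $k$ consecutive times within one block after the $k$-th stretch. If the stretches are long enough, (1.1) holds.

Fix a unit vector $u$, and choose $M_k$ and $N_k$ satisfying conditions 1 and 2, with $h_n$ taking at least $M_k$ values on $B_{N_k}$. Put $x_k=3ku$ for $k\geq 0$. As private atoms of stage $k$, use the points $x_k+hu$ for $M_k$ of these values $h$. Masses and responses are as above.

At bandwidth $h$, the only atoms with positive kernel value at $x_k+hu$ are this point and $x_k$. Indeed, atoms of other stages are at distance at least 2, and $|4^j-1|\in[3/4,1)\cup[3,\infty)$ for every integer $j\ne0$. The end of the proof of Theorem 5.3(ii) therefore applies unchanged. ∎

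## Appendix D. Results quoted from the literature

The first statement follows from the generalized Efron–Stein inequality of Boucheron et al. (2005, Theorem 2), applied to both tails, and Minkowski's inequality.

**Theorem D.1.** *Let $\zeta$ be a bounded measurable function of independent variables $Z_1,\dots,Z_n$. Let $\zeta_i'$ be obtained by replacing $Z_i$ by an independent copy. For every $q\ge2$,*
$$\|\zeta-\mathbb E\zeta\|_q\le4\sqrt q\,\Big(\sum_{i\le n}\|\zeta-\zeta_i'\|_q^2\Big)^{1/2}.$$

**Theorem D.2** (Devroye and Györfi, 1983; Devroye and Krzyżak, 1989; see Györfi et al., 2002, Chap. 23). *Let $m_n$ be the cubic partitioning estimate, or the kernel estimate with a boxed kernel. If (1.1) holds and $Y$ is bounded, then $\int|m_n-m|\,d\mu\to0$ almost surely, whatever the law of $X$.*
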